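\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage{dsfont,enumerate,booktabs}
\usepackage{hyperref}
\hypersetup{citecolor=magenta, linkcolor=blue, colorlinks=true}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand\Q{\mathbb Q}
\newcommand\C{\mathbb C}
\newcommand\qi{$\mathbb{Q}$I}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cS{\mathcal S}
\newcommand\KG{\mathcal K(G)}
\newcommand\KS{\mathcal K(G)^{\mathrm{Sym}}}
\newcommand{\allones}{\mathds{1}}
\renewcommand{\le}{\leqslant}

\title{The synchronisation hierarchy via an orthogonal projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{coherent configuration; design-orthogonality; synchronising permutation group}
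\subjclass[2020]{20B15, 05E16, 05E30}

\begin{document}

\begin{abstract}
Bamberg and Lansdown showed that witnesses to the failure of the synchronising, separating, spreading and \qi\ properties of a finite transitive group can be described by design-orthogonality in its coherent configuration. We give a short proof of their theorem in full. It rests on one orthogonal projection and the spectral theorem, and it treats the commutative and stratifiable cases together. No matrix units, second moments or characters are needed.
\end{abstract}

\maketitle

\section{Introduction}

A transitive group may be unable to change the number of points in which two subsets meet. For example, let $S_6$ act on the fifteen edges of $K_6$, let $A$ consist of the five edges at a vertex, and let $B$ be a perfect matching. Then $A$ shares exactly one edge with every image of $B$, and so this action is \emph{nonseparating}. The \emph{synchronising}, \emph{separating}, \emph{spreading} and \emph{\qi} layers of the synchronisation hierarchy \cite{ACS} are all characterised by the absence of \emph{witnesses} of this kind, made of sets or multisets.

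Delsarte \cite{Delsarte} proved that, for a generously transitive group, constant intersection is equivalent to \emph{design-orthogonality}: each nonprincipal minimal idempotent of the association scheme annihilates at least one of the two characteristic vectors (see also Roos \cite{Roos}). Bamberg and Lansdown \cite{BL} extended the notion to the coherent configuration $\KG$ of any finite transitive group $G$. Their main theorem \cite[Theorem 5.13]{BL} says that, in each of the four layers, design-orthogonal vectors of the appropriate type are witnesses. Conversely, witnesses are design-orthogonal in $\KG$ if it is commutative, and in its symmetrisation if it is stratifiable. We reprove this as Theorem~\ref{hierarchy}. They also apply it in a computer search, which shows that spreading groups of degree at most $8191$ are \qi; we do not revisit that computation.

The difficulty lies in the converse. The proof in \cite{BL}, the only earlier one that we know, builds a basis of the adjacency algebra from matrix units and compares it with the basis of adjacency matrices. This evaluates the second moment of the intersection sizes, and the case of equality in the Cauchy--Schwarz inequality then settles the commutative case. For stratifiable configurations there is a further step, which identifies the idempotents of the symmetrisation by counting real-irreducible characters, using results of Bailey and of Alejandro, Bailey and Cameron \cite{ABC}.

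Proposition~\ref{converse} replaces all of these steps. Given a witnessing pair $u,v$, we project orthogonally onto the span of the differences $u^g-u^h$. The projection annihilates $v$ and fixes $u$ up to a constant vector. Its matrix is symmetric and commutes with $G$, so it already lies in the adjacency algebra of the symmetrisation. Being idempotent, it is a sum of minimal idempotents. Those which occur in the sum annihilate $v$, and the other nonprincipal ones annihilate $u$.

The ingredients are familiar. Submodules spanned by translates appear in the treatment of \qi-groups by Ara\'ujo, Cameron and Steinberg \cite[Section 7]{ACS}. It is observed in \cite[Remark 5.6]{BL} that constant intersection gives orthogonal submodules, although the observation is not used there to prove the converse. In the commutative case, our argument is a matrix form of the standard fact that a submodule of a multiplicity-free module is a sum of its irreducible constituents; see Li and Zhou \cite{LZ} for recent work on spans of orbits in that setting. The easy direction, Proposition~\ref{forward}, is proved in essentially the same way as in \cite[Proposition 5.5]{BL}. Our contribution is to use the projection itself, and its symmetry, to obtain the whole converse at once.

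\section{Coherent configurations and their central idempotents}

Throughout, $G$ is a transitive permutation group on a finite set $\Omega$ of size $n$. Elements of $\C\Omega$ are row vectors, and $v^g$ is the result of permuting the coordinates of $v$ by $g\in G$. This action preserves the inner product $uv^*$, where $*$ is the conjugate transpose. For real vectors we also write $u\cdot v$. Let $\allones$ be the all-ones vector and let $J:=\allones^*\allones$. By transitivity, the vectors fixed by $G$ are the multiples of $\allones$.

The orbits $R_0,\ldots,R_d$ of $G$ on $\Omega\times\Omega$ form the coherent configuration $\KG$. Their adjacency matrices $A_0,\ldots,A_d$ span its \emph{adjacency algebra} $\cA$ over $\C$. A matrix commutes with the action of $G$ precisely when its entries are constant on each $R_i$, so
\[
\cA=\{A : (vA)^g=v^gA\text{ for all }v\in\C\Omega\text{ and }g\in G\}.
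\]
The \emph{symmetrisation} $\KS$ has the relations $R_i\cup R_i^\top$, whose adjacency matrices span
\[
\cS:=\{A\in\cA : A^\top=A\}.
\]
We call $\KG$ \emph{commutative} if $\cA$ is commutative. We call it \emph{stratifiable} if $\KS$ is an association scheme, that is, if $\cS$ is closed under multiplication. In this case $\cS$ is commutative, because $XY=(XY)^\top=YX$ for $X,Y\in\cS$.

To treat both configurations together, let $(\cC,\cB)$ stand for $(\KG,\cA)$ or, if $\KG$ is stratifiable, for either this pair or $(\KS,\cS)$. The centre of $\cB$ is a commutative algebra which contains $I$ and is closed under $*$. By the spectral theorem for commuting normal matrices, the projections onto its common eigenspaces form a basis $\Pi_0,\ldots,\Pi_r$ of the centre, with
\begin{equation}\label{idempotents}
\Pi_t^*=\Pi_t,\qquad \Pi_s\Pi_t=\delta_{st}\Pi_t,\qquad \sum_{t=0}^r\Pi_t=I.
\end{equation}
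These are the \emph{central primitive idempotents} of $\cB$; when $\cB$ is commutative they are its usual minimal idempotents. Every central idempotent is a sum of some of the $\Pi_t$, since each of its coefficients equals its own square. Each $A_i$ has all row and column sums equal to $|R_i|/n$, so $\frac1nJ$ is a central idempotent. It has rank one, and so we may take $\Pi_0=\frac1nJ$. Then $\allones\Pi_t=\allones\Pi_0\Pi_t=0$ for $t>0$.

\begin{defn}[{\cite[Definition 5.3]{BL}}]
Vectors $u,v\in\C\Omega$ are \emph{design-orthogonal in $\cC$} when $(u\Pi_tu^*)(v\Pi_tv^*)=0$ for every $t>0$. As $u\Pi_tu^*=\|u\Pi_t\|^2$, this means that, for each $t>0$, either $u\Pi_t=0$ or $v\Pi_t=0$.
\end{defn}

\section{Design-orthogonality and constant intersection}

\begin{proposition}\label{forward}
If $u,v\in\C\Omega$ are design-orthogonal in $\cC$, then $u(v^g)^*=\frac1n uJv^*$ for all $g\in G$.
\end{proposition}

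\begin{proof}
The $\Pi_t$ commute with $G$, so \eqref{idempotents} gives
\[
u(v^g)^*=\sum_{t=0}^r(u\Pi_t)\big((v\Pi_t)^g\big)^*.
\]
The terms with $t>0$ vanish, and the remaining term is $\frac1nuJv^*$.
\end{proof}

For the converse, given $u\in\C\Omega$, let $P_u$ be the matrix of the orthogonal projection onto
\[
U:=\operatorname{span}\{u^g-u^h : g,h\in G\}.
\]
Since $G$ preserves $U$, and hence $U^\perp$, the projection commutes with $G$. So $P_u\in\cA$. If $u$ is real, then $U$ has a real orthonormal basis $\{b_i\}$, and $P_u=\sum_i b_i^\top b_i$ is symmetric. So $P_u\in\cS$ for real $u$.

\begin{proposition}\label{converse}
Let $u,v\in\C\Omega$, and suppose that $u(v^g)^*$ is independent of $g\in G$. If $P_u$ lies in the centre of $\cB$, then $u$ and $v$ are design-orthogonal in $\cC$. In particular, they are design-orthogonal
\begin{enumerate}[(a)]
\item in $\KG$, if $\KG$ is commutative;
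\item in $\KS$, if $\KG$ is stratifiable and $u$ is real.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $P:=P_u$. Since $u^gv^*=u(v^{g^{-1}})^*$ is independent of $g$, the vector $v$ is orthogonal to $U$. Since $(u^g-u)(I-P)=0$ for all $g$, and $P$ commutes with $G$, the vector $u(I-P)$ is fixed by $G$. Thus
\[
vP=0\qquad\text{and}\qquad u(I-P)\in\langle\allones\rangle.
\]
As a central idempotent of $\cB$, the matrix $P$ is a sum of some of the $\Pi_t$. Let $t>0$. If $\Pi_t$ occurs in this sum, then $v\Pi_t=vP\Pi_t=0$. If it does not, then $u\Pi_t=u(I-P)\Pi_t=0$. So $u$ and $v$ are design-orthogonal.

In (a), $P$ lies in the commutative algebra $\cA$, and in (b) it lies in the commutative algebra $\cS$.
\end{proof}

\section{Witnesses in the synchronisation hierarchy}\label{sec:hierarchy}

We identify sets and multisets with their characteristic vectors, and call a vector \emph{nontrivial} if it is nonconstant and has at least two nonzero entries. Let $u,v,y_1,\ldots,y_m$ be nontrivial $\{0,1\}$-vectors, and let $w,x$ be nontrivial vectors of non-negative integers. We recall the four kinds of witness (see \cite{ACS}).
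\begin{enumerate}[(a)]
\item The vectors $w,x$ witness that $G$ is \emph{non-\qi} if $w\cdot x^g$ is independent of $g\in G$.
\item The vectors $u,w$ witness that $G$ is \emph{nonspreading} if $w\cdot\allones$ divides $n$ and $u\cdot w^g$ is a positive integer independent of $g\in G$.
\item The vectors $u,v$ witness that $G$ is \emph{nonseparating} if $(u\cdot\allones)(v\cdot\allones)=n$ and $u\cdot v^g=1$ for all $g\in G$.
\item The vectors $y_1,\ldots,y_m,v$ witness that $G$ is \emph{nonsynchronising} if $\sum_i y_i=\allones$ and $y_i\cdot v^g=1$ for all $i$ and all $g\in G$.
\end{enumerate}
Each property may be defined by the existence of its witnesses. In (d), these are Neumann's section-regular partitions \cite{Neumann}, together with a section. In (a), they exist precisely when the submodule $\allones^\perp$ of $\Q\Omega$ is reducible.\footnote{Given witnesses $w,x$, the differences $w^g-w^h$ span a nonzero submodule of $\allones^\perp$. It is proper, being orthogonal to the nonconstant vector $x$. Conversely, if $W$ is a nonzero proper submodule of $\allones^\perp$, then we obtain witnesses by taking nonzero integer vectors in $W$ and in $W^\perp\cap\allones^\perp$, and adding a large integer multiple of $\allones$ to each.}

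\begin{theorem}[Synchronisation hierarchy; Bamberg and Lansdown]\label{hierarchy}
Let $G$ be a transitive permutation group of degree $n$. Let $u,v,y_1,\ldots,y_m$ be nontrivial $\{0,1\}$-vectors, and let $w,x$ be nontrivial vectors of non-negative integers. Choose a row of the following table, and suppose that its assumption holds.
\begin{center}\upshape
\begin{tabular}{llll}
\toprule
&Property&Assumption&Pairs\\
\midrule
(a)&non-\qi&none&$(w,x)$\\
(b)&nonspreading&$w\cdot\allones$ divides $n$&$(u,w)$\\
(c)&nonseparating&$(u\cdot\allones)(v\cdot\allones)=n$&$(u,v)$\\
(d)&nonsynchronising&$\sum_iy_i=\allones$, and $(y_i\cdot\allones)(v\cdot\allones)=n$ for all $i$&$(y_i,v)$, $1\le i\le m$\\
\bottomrule
\end{tabular}
\end{center}
If every pair in the row is design-orthogonal in $\KG$, then the vectors in the row witness the property. Conversely, if they witness the property, then every pair in the row is design-orthogonal in $\KS$ when $\KG$ is stratifiable, and in $\KG$ when $\KG$ is commutative.
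\end{theorem}

\begin{proof}
If a pair $(a,b)$ in the row is design-orthogonal, then Proposition~\ref{forward} gives
\[
a\cdot b^g=\frac{(a\cdot\allones)(b\cdot\allones)}{n}\qquad\text{for all }g\in G.
\]
The left-hand side is an integer. The right-hand side is positive and independent of $g$, and it equals $1$ in rows (c) and (d). This proves the first assertion. Conversely, if the vectors are witnesses, then each pair $(a,b)$ in the row is real and has $a\cdot b^g$ independent of $g$. So Proposition~\ref{converse} applies.
\end{proof}

\section{Further results}

Nothing in this section is needed for Theorem~\ref{hierarchy}. We first recover two results which \cite{BL} obtains along the way and which our proof bypassed. The first is that stratifiability also gives design-orthogonality in $\KG$ itself. We adapt the usual argument that idempotents are central in a ring with no nonzero nilpotent elements.

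\begin{proposition}[{cf.\ \cite[Proposition 5.12(b)]{BL}}]
Suppose that $\KG$ is stratifiable, that $u$ is real, and that $u(v^g)^*$ is independent of $g\in G$. Then $u$ and $v$ are design-orthogonal in $\KG$.
\end{proposition}

\begin{proof}
Let $P:=P_u$, let $A\in\cA$, and put $N:=PA(I-P)$. Then $PN^\top=0$. Also $N+N^\top$ lies in $\cS$, and so commutes with $P$. Hence
\[
N=P(N+N^\top)(I-P)=(N+N^\top)P(I-P)=0.
\]
Thus $PA=PAP$. Applying this to $A^\top$ and transposing gives $AP=PAP$. So $P$ is central in $\cA$, and Proposition~\ref{converse} applies.
\end{proof}

The second is a criterion which holds for every transitive group. It uses Hobart's matrix \cite{Hobart}
\[
D(u):=\sum_{i=0}^d\frac{uA_i^\top u^*}{|R_i|}A_i.
\]
The proof below is the second-moment argument of \cite{BL,Roos}. We avoid their change of basis by using the standard expression of $D(u)$ as a group average (compare \cite[Section 4]{Misawa}).

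\begin{proposition}[{\cite[Theorem 4.2]{BL}}]
Let $u,v\in\C\Omega$. The equality $vD(u)v^*=\frac1{n^2}(uJu^*)(vJv^*)$ holds precisely when $u(v^g)^*$ is independent of $g\in G$.
\end{proposition}

\begin{proof}
The coefficient of $A_i$ in $D(u)$ is the mean of the entries of $u^*u$ over the orbit $R_i$, so $D(u)=\frac1{|G|}\sum_g(u^g)^*u^g$. Hence $vD(u)v^*$ is the mean of $|u^gv^*|^2$ over $G$. The mean of the vectors $u^g$ is fixed by $G$ and has the same coordinate sum as $u$, so it is $\frac1nuJ$. The mean of $u^gv^*$ is therefore $\mu:=\frac1nuJv^*$, and
\[
vD(u)v^*-\frac1{n^2}(uJu^*)(vJv^*)=\frac1{|G|}\sum_{g\in G}|u^gv^*|^2-|\mu|^2=\frac1{|G|}\sum_{g\in G}|u^gv^*-\mu|^2.
\]
This vanishes precisely when $u^gv^*=u(v^{g^{-1}})^*$ is independent of $g$.
\end{proof}

Substituting this criterion into (a) and (b) of Section~\ref{sec:hierarchy} gives the descriptions of nonspreading and non-\qi\ groups in \cite[Corollaries 5.1 and 5.2]{BL}.

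Finally, witnesses are rational vectors, and this lets us find the exact hypothesis for the converse in the \qi\ layer. For the role of rational idempotents in commutative schemes, see Lansdown and Martin \cite{LM}.

\begin{proposition}\label{rational}
Every pair witnessing that $G$ is non-\qi\ is design-orthogonal in $\KG$ if and only if the $\Q G$-module $\Q\Omega$ is multiplicity-free.
\end{proposition}

\begin{proof}
The rational matrices in $\cA$ form the endomorphism ring of $\Q\Omega$. Suppose that $\Q\Omega$ is multiplicity-free. By Schur's lemma this ring is a direct product of division rings, so its idempotents commute with every $A_i$. Given witnesses $w,x$, let the rows of $B$ be a rational basis for the span of the $w^g-w^h$. Then $P_w=B^\top(BB^\top)^{-1}B$ is rational. So it is central in $\cA$, and Proposition~\ref{converse} applies.

Now suppose that $\Q\Omega$ is not multiplicity-free. The trivial module occurs only once, so an orthogonal decomposition of $\allones^\perp$ into irreducible $\Q G$-modules has two isomorphic summands $V$ and $W$. Let $A\in\cA$ be the orthogonal projection onto $V$ followed by an isomorphism $V\to W$. Choose a nonzero $a\in V$ such that $a$ and $b:=aA$ have integer entries. Then $a\cdot b^g=0$ for all $g$. As $0\ne b\in\allones^\perp$, there is some $t>0$ with $b\Pi_t\ne0$. Since $b\Pi_t=a\Pi_tA$, we also have $a\Pi_t\ne0$. Adding a large integer multiple of $\allones$ to $a$ and $b$ gives witnesses which are not design-orthogonal.
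\end{proof}

Every witnessing pair in Theorem~\ref{hierarchy} also witnesses that $G$ is non-\qi. So if $\Q\Omega$ is multiplicity-free, then the converse holds in $\KG$ in all four layers. Our argument for necessity does not produce $\{0,1\}$-vectors, which leaves the following question.

\begin{problem}
For which transitive groups $G$ is every nonspreading witness design-orthogonal in $\KG$?
\end{problem}

\end{document}
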